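\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}

\newcommand{\Conv}{\operatorname{Conv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Sorting and Hull Inequalities in Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaetz and Gao recast Sidorenko's inequality for linear extensions as an inequality among convex hulls in a Coxeter group, and they asked whether it extends to Tits buildings. We answer this question by sorting with noninvertible toggles. We prove that a thick building has the strong hull property if and only if it is right-angled. We also classify the non-thin irreducible spherical buildings that have the weaker hull property, which says that the logarithm of the size of a convex hull is a metric. These are the buildings of rank at most $2$, those of type $A_3$, and certain non-thick buildings of type $B_3$. For complete flags in a vector space, we show that the triangle inequality fails by a factor that grows without bound with the dimension.
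\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}

A set of vertices in a connected graph is \emph{convex} if it contains every shortest path between two of its elements. Write $\Conv(X)$ for the smallest convex set containing $X$. Following Gaetz and Gao \cite{GG}, we say that the graph has the \emph{hull property} if
\begin{equation}\label{eq:hull}
|\Conv(F,H)|\leq|\Conv(F,G)|\cdot|\Conv(G,H)|
\end{equation}
for all vertices $F,G,H$. Equivalently, $\log|\Conv(\cdot,\cdot)|$ is a metric. The graph has the \emph{strong hull property} if we always have
\begin{equation}\label{eq:strong}
|\Conv(F,G,H)|\leq|\Conv(F,G)|\cdot|\Conv(G,H)|.
\end{equation}

In the Cayley graph of $S_n$, the nonempty convex sets are the sets of linear extensions of $n$-element posets. One special case of \eqref{eq:hull} is then Sidorenko's inequality \cite{Sidorenko}: the numbers of linear extensions of a two-dimensional poset and its complement have product at least $n!$. Gaetz and Gao conjectured that the Cayley graph of every Coxeter group has the strong hull property. They proved this for types $A$ and $B$, using a relative of Sch\"utzenberger's promotion, and for right-angled groups. They also checked types $G_2$, $H_3$, $D_4$, and $F_4$ by computer. Chan, Pak, and Panova \cite{CPP} independently found a similar injective proof of Sidorenko's inequality, and Liu \cite{Liu} treated the irreducible affine groups of rank $3$.

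These Cayley graphs are the chamber graphs of the thin buildings. Immediately after stating their conjecture, Gaetz and Gao ask whether it might extend to arbitrary Tits buildings \cite[Section~1.1]{GG}. The basic example to keep in mind is the set of complete flags in a vector space, with two flags adjacent when they differ in one subspace. Any two chambers of a building lie in a common thin subbuilding, so each term in \eqref{eq:hull} is the size of a convex hull in a Coxeter group. Three chambers need not lie in one, and this is the source of the new behavior. We know of no earlier work on these inequalities in buildings that are not thin.

Our sorting terminology comes from the extended promotion operator of Defant and Kravitz \cite{DK}. They wrote this operator as a sweep of noninvertible toggles, each of which either exchanges two neighbors or does nothing, and they showed that repeated sweeps sort by freezing more and more entries. Barkley, Defant, Hodges, Kravitz, and Lee \cite{BDHKL} carried these toggles over to Coxeter groups. We use sweeps in two ways:
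\begin{enumerate}
\item In a right-angled building, sweeps sort the walls crossed by a shortest path. This yields an injection that proves \eqref{eq:strong}.
\item In any thick building, a sweep on the Coxeter group computes a relative position that three chambers can attain. Toggles that do nothing can make the hull on the left side of \eqref{eq:hull} too large.
\end{enumerate}

The answer to the question of Gaetz and Gao turns out to be negative, and we determine the exceptions among thick buildings for \eqref{eq:strong} and among non-thin irreducible spherical buildings for \eqref{eq:hull}. We do not prove or disprove their conjecture about Coxeter groups themselves.

\subsection{Outline and Summary of Main Results}

Section~\ref{sec:toggles} relates sweeps of toggles to triples of chambers. As a first application, we find three complete flags in dimension $2k$ for which the two sides of \eqref{eq:hull} are $(2k)!$ and $\binom{2k}{k}^2$ (Theorem~\ref{thm:flags}). In Section~\ref{sec:strong}, we prove that a thick building has the strong hull property if and only if it is right-angled (Theorem~\ref{thm:strong}). In Section~\ref{sec:hull}, we list the non-thin irreducible spherical buildings with the hull property (Theorem~\ref{thm:hull}). In rank at least $4$, a single panel with three chambers is enough to destroy this property. Section~\ref{sec:open} collects some remaining questions.

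\subsection{Notation and Terminology}

Let $(W,S)$ be a Coxeter system of finite rank with length function $\ell$, and let $m(s,t)$ be the order of $st$. The system is \emph{right-angled} if $m(s,t)\in\{2,\infty\}$ for all distinct $s,t\in S$. For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$, and let $w_J$ be its longest element if it is finite. We write $y\leq w$ if some reduced word for $w$ begins with a reduced word for $y$; this is the right weak order. We use standard facts about Coxeter groups from \cite{BB} freely. Define
\[h(w)=|\{y\in W:y\leq w\}|.\]
Note that $h(w)\geq\ell(w)+1$, with equality exactly when $w$ has a unique reduced word.

Let $\Delta$ be a building of type $(W,S)$ with Weyl distance $\delta$. We regard $\Delta$ as a graph whose vertices are the chambers, with two distinct chambers adjacent when they share a panel. Paths in this graph are \emph{galleries}, and shortest paths are \emph{minimal galleries}. Every panel has at least two chambers, and it is \emph{thick} if it has at least three. The building is \emph{thick} if all of its panels are thick, \emph{thin} if none of them is, and \emph{spherical} if $W$ is finite. We need the following facts, which can be found in \cite[Chapters~4 and~5]{AB}.
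\begin{enumerate}[(B1)]
\item A gallery from $F$ to $G$ is minimal if and only if its type is a reduced word, and that word then represents $\delta(F,G)=\delta(G,F)^{-1}$. Every reduced word for $\delta(F,G)$ arises in this way. There are galleries of every type starting at every chamber.
\item Every residue $R$ contains a unique chamber $\pi_R(F)$ nearest to $F$. If a panel $\sigma$ lies in $R$, then $\pi_\sigma=\pi_\sigma\circ\pi_R$. If $\sigma$ has type $s$ and $g=\delta(F,\pi_\sigma(F))$, then $\ell(gs)>\ell(g)$, and $\delta(F,G)=gs$ for every other chamber $G\in\sigma$.
\item Residues are convex and are themselves buildings. Any two chambers lie in an apartment, which is a convex copy of the Cayley graph of $W$.
\item A building of type $W_1\times W_2$ is a direct product of buildings of types $W_1$ and $W_2$.
\item A residue of type $\{s,t\}$ with $m=m(s,t)<\infty$ is a \emph{generalized $m$-gon}. That is, its chambers are the edges of a bipartite graph of girth $2m$ and diameter $m$ whose two vertex classes are the $s$-panels and the $t$-panels.
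\end{enumerate}

In the Cayley graph of $W$, the convex hull of the identity $e$ and an element $w$ is $\{y:y\leq w\}$ (see \cite[Section~2.2]{GG}). By (B3), we have
\begin{equation}\label{eq:size}
|\Conv(F,G)|=h(\delta(F,G))
\end{equation}
in every building. In particular, $h(w)=h(w^{-1})$. Finally, the theorem of Gaetz and Gao \cite{GG} that Coxeter groups of types $A$ and $B$ have the strong hull property implies that
\begin{equation}\label{eq:GG}
h(xy)\leq h(x)h(y)\quad\text{for all $x,y$ in a Coxeter group of type $A$ or $B$.}
\end{equation}

\section{Properties of Noninvertible Toggles}\label{sec:toggles}

For $s\in S$, define the toggle $\tau_s:W\to W$ by
\[\tau_s(w)=\begin{cases}ws,&\mbox{if }\ell(ws)>\ell(w);\\ w,&\mbox{if }\ell(ws)<\ell(w).\end{cases}\]
These are the familiar generators of the $0$-Hecke monoid. In $S_n$, write $\tau_i$ for the toggle associated with $s_i=(i\;\,i+1)$. It exchanges the entries in positions $i$ and $i+1$ when they are in increasing order. Thus, $\tau_{n-1}\circ\cdots\circ\tau_1$ is one pass of bubble sort toward the decreasing permutation. As observed in \cite{DK}, this is extended promotion on a chain, up to a change of notation.

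The next lemma is a standard consequence of the building axioms, phrased in terms of toggles.

\begin{lemma}\label{lem:sweep}
Let $F$ and $G$ be chambers with $\delta(F,G)=u$, and let $r_1\cdots r_k$ be a reduced word for $v\in W$.
\begin{enumerate}
\item If $\delta(G,H)=v$, then $\delta(F,H)=uv'$, where $v'$ is the product of a subword of $r_1\cdots r_k$. Each omitted letter is the type of a thick panel.
\item If $\Delta$ is thick, then there is a chamber $H$ such that $\delta(G,H)=v$ and $\delta(F,H)=(\tau_{r_k}\circ\cdots\circ\tau_{r_1})(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a gallery $G=H_0,\ldots,H_k=H$ of type $r_1\cdots r_k$. Let $\sigma_i$ be the panel containing $H_{i-1}$ and $H_i$, and put $w_i=\delta(F,H_i)$. By (B2), we have $w_i=w_{i-1}r_i$ if $\pi_{\sigma_i}(F)\in\{H_{i-1},H_i\}$. Otherwise, $\sigma_i$ is thick and $w_i=w_{i-1}$. This proves (1).

If $\Delta$ is thick, we can build the gallery one step at a time so that $H_i\notin\{H_{i-1},\pi_{\sigma_i}(F)\}$. Then $w_i$ is the longer of $w_{i-1}$ and $w_{i-1}r_i$, which is $\tau_{r_i}(w_{i-1})$. This proves (2).
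\end{proof}

\begin{example}\label{ex:six}
Let $u=456123\in S_6$, which has reduced word $(s_3s_4s_5)(s_2s_3s_4)(s_1s_2s_3)$. Applying the corresponding toggles to $u$ itself, three at a time, gives
\[456123\longrightarrow456231\longrightarrow465321\longrightarrow654321.\]
Since $h(u)=20$ and $20^2<6!$, the complete flags in a $6$-dimensional space violate \eqref{eq:hull}.
\end{example}

The same sorting process shows that $\log|\Conv(\cdot,\cdot)|$ is not even a metric up to a constant factor independent of the dimension.

\begin{theorem}\label{thm:flags}
Every thick building of type $A_{2k-1}$ has chambers $F,G,H$ such that
\[|\Conv(F,G)|=|\Conv(G,H)|=\binom{2k}{k}\quad\text{and}\quad|\Conv(F,H)|=(2k)!.\]
\end{theorem}
\begin{proof}
Let $u=(k+1,\ldots,2k,1,\ldots,k)$. The elements below $u$ in the weak order are the shuffles of $1,\ldots,k$ with $k+1,\ldots,2k$, so $h(u)=\binom{2k}{k}$. We obtain a reduced word for $u$ by concatenating the blocks $s_{k-j+1}s_{k-j+2}\cdots s_{2k-j}$ for $j=1,\ldots,k$. Apply the corresponding toggles to $u$, and call the $j$-th block of toggles the $j$-th sweep. We claim that after $j$ sweeps, the permutation is
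\[(\underbrace{k+1,\ldots,2k-j}_{\text{increasing}},\ \underbrace{2k,\ldots,2k-j+1}_{\text{decreasing}},\ \underbrace{j+1,\ldots,k}_{\text{increasing}},\ \underbrace{j,\ldots,1}_{\text{frozen}}).\]
This holds for $j=0$. Assume it holds after $j-1$ sweeps. The $j$-th sweep begins at the entry $2k-j+1$ and carries it past $j-1$ larger entries to position $k$. The toggle $\tau_k$ then does nothing. The remaining toggles carry the entry $j$ past $j+1,\ldots,k$, where it joins the frozen suffix. The claim follows.

After $k$ sweeps, we reach the decreasing permutation, whose $h$-value is $(2k)!$. Now use \eqref{eq:size} and Lemma~\ref{lem:sweep}(2) with $v=u$.
\end{proof}

We will also need some standard observations about generalized polygons (compare \cite[Chapter~1]{VM}). We include proofs since we apply them to convex subsets. Two vertices of a generalized $m$-gon are \emph{opposite} if they are at distance $m$. Because the girth is $2m$, every non-backtracking path with at most $m$ edges is a shortest path, and vertices at distance less than $m$ are joined by a unique shortest path.

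\begin{lemma}\label{lem:polygon}
Let $K$ be a convex set of chambers in a generalized $m$-gon, viewed as a subgraph of the bipartite graph in \textup{(B5)}. Assume $K$ contains a $2m$-cycle.
\begin{enumerate}
\item If two vertices of $K$ are at distance less than $m$, then $K$ contains the shortest path between them.
\item Opposite vertices of $K$ have the same degree in $K$.
\item Every vertex of $K$ has an opposite vertex in $K$ and has degree at least $2$ in $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), choose an edge of $K$ at each of the two vertices. Attach these edges to the ends of the path, unless they already are its end edges. The result is a non-backtracking path with at most $m+1$ edges. Its edges form a gallery whose type is an alternating word of length at most $m$. This gallery is minimal, so it lies in $K$.

For (2), let $p$ and $z$ be opposite. Each neighbor of $p$ in $K$ is at distance $m-1$ from $z$, and the shortest path from this neighbor to $z$ lies in $K$ by (1). Different neighbors of $p$ lead to different last edges, since otherwise there would be two shortest paths of length $m-1$ from $p$ to a neighbor of $z$. Hence, the degree of $p$ in $K$ is at most that of $z$, and we conclude by symmetry.

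For (3), let $z$ be a vertex of the $2m$-cycle that is farthest from a given vertex $p$ of $K$. Both neighbors of $z$ on the cycle are closer to $p$, so there are two shortest paths from $p$ to $z$. Thus, $z$ is opposite $p$, and (2) applies.
\end{proof}

\begin{corollary}\label{cor:odd}
If $m(s,t)$ is odd and $\Delta$ has a thick panel of type $s$, then it has a thick panel of type $t$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:polygon} to the whole residue of type $\{s,t\}$ containing the thick panel. Since $m(s,t)$ is odd, opposite vertices have different types.
\end{proof}

\section{The Strong Hull Property}\label{sec:strong}

This section answers the question of Gaetz and Gao for thick buildings.

\begin{theorem}\label{thm:strong}
Every right-angled building has the strong hull property. Conversely, every thick building with the strong hull property is right-angled.
\end{theorem}

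The thin case of the first statement is due to Gaetz and Gao \cite{GG}, who also proved it with an injection.

Here is the plan for the first statement. A chamber of a right-angled building is determined by its position with respect to each wall. Given $X\in\Conv(F,G,H)$, we sort a minimal gallery from $G$ to $F$ so that it first crosses the walls at which $X$ agrees with $F$. The chamber reached at that moment records these walls. Doing the same with $H$ in place of $F$ records enough information to recover $X$.

Until the proof of Theorem~\ref{thm:strong}, assume that $\Delta$ is right-angled. The \emph{wall} of a panel $\sigma$ is the partition of the chambers of $\Delta$ into the fibers of $\pi_\sigma$. Different panels can have the same wall. A wall \emph{separates} two chambers if they lie in different parts. Each step of a gallery \emph{crosses} the wall of the panel in which it takes place. The following lemma is known; see Caprace \cite{Caprace}, where the parts are called wings.

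\begin{lemma}\label{lem:walls}
A minimal gallery crosses each wall at most once, and the walls it crosses are exactly those separating its endpoints. A wall separates two consecutive chambers of a gallery only if that step crosses it.
\end{lemma}
\begin{proof}
We start with the second statement. Let $X$ and $Y$ lie in a panel $\rho$ of type $t$, and suppose that a panel $\sigma$ of type $s$ has $C=\pi_\sigma(X)\neq\pi_\sigma(Y)=C'$. We must show that $\sigma$ and $\rho$ have the same wall. Write $d$ for the graph distance. We have $d(C',Y)+1=d(C,Y)\leq d(C,X)+1$, and the same holds with $(C,X)$ and $(C',Y)$ exchanged. Hence, $d(C,X)=d(C',Y)=n$ and $d(C,Y)=d(C',X)=n+1$ for some $n$.

Put $g=\delta(C,X)$. By (B2), we have $\delta(C',X)=sg$, $\delta(C,Y)=gt$, and $\delta(C',Y)=sgt$. Since $\ell(sg)=\ell(gt)=n+1$ and $\ell(sgt)=n$, the exchange condition gives $sg=gt$. In a right-angled group, any two reduced words for an element differ only by commutations. It follows that $s=t$ and that $s$ commutes with every letter of $g$. Therefore, $\sigma$ and $\rho$ lie in a common residue $R$ whose type consists of $s$ and the generators commuting with $s$. By (B4), we can write $R=\sigma\times R'$, and projection from $R$ to any of its $s$-panels preserves the first coordinate. By (B2), the walls of $\sigma$ and $\rho$ both partition the chambers $Z$ according to the first coordinate of $\pi_R(Z)$.

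Now let $X_0,\ldots,X_k$ be a minimal gallery, and let $\sigma_i$ be the panel containing $X_{i-1}$ and $X_i$. By (B2), we have $\pi_{\sigma_i}(X_j)=X_{i-1}$ for $j<i$ and $\pi_{\sigma_i}(X_j)=X_i$ for $j\geq i$. So the wall of $\sigma_i$ is crossed only at step $i$, and it separates $X_0$ from $X_k$. Conversely, a wall that separates $X_0$ from $X_k$ separates two consecutive chambers, so it is crossed.
\end{proof}

\begin{lemma}\label{lem:sort}
For any chambers $F,G,X$, there is a chamber $A\in\Conv(F,G)$ such that a wall separates $G$ from $A$ if and only if it separates $G$ from $F$ and does not separate $X$ from $F$.
\end{lemma}
\begin{proof}
Among the walls separating $G$ from $F$, call a wall \emph{late} if it separates $X$ from $F$, and call it \emph{early} otherwise. Let $G=X_0,\ldots,X_k=F$ be a minimal gallery. Suppose that step $i$ crosses a late wall and step $i+1$ crosses an early wall. We claim that there is another minimal gallery that crosses these two walls in the opposite order and is otherwise unchanged.

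Let $\sigma$ and $\rho$ be the panels of these two steps, and let $s$ and $t$ be their types. Since $\pi_\sigma(F)=X_i$ and the first wall is late, $\pi_\sigma(X)\neq X_i$. Since $\pi_\rho(F)=X_{i+1}$ and the second wall is early, $\pi_\rho(X)\neq X_i$. By (B2), both $s$ and $t$ are right descents of $\delta(X,X_i)$. Thus, $m(s,t)$ is finite, so it equals $2$. By (B1), there is a gallery $X_{i-1},Y,X_{i+1}$ of type $ts$. By Lemma~\ref{lem:walls}, it crosses the same two walls. Its first step does not cross the wall of $\sigma$ because $\pi_\sigma(Y)=X_{i-1}$. Replacing $X_i$ with $Y$ proves the claim.

Define a noninvertible toggle $T_i$ on the minimal galleries from $G$ to $F$ as follows. It performs this exchange if step $i$ is late and step $i+1$ is early, and it does nothing otherwise. Consider the sweep $T_{k-1}\circ\cdots\circ T_1$. Suppose the last $j$ steps of a gallery are late, and regard them as frozen. If there is another late step, let the last such step be in position $i$. The toggles $T_1,\ldots,T_{i-1}$ do not move it, the toggles $T_i,\ldots,T_{k-j-1}$ carry it to position $k-j$, and the remaining toggles do nothing. So the sweep freezes one more step.

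After at most $k$ sweeps, all early walls precede all late walls. Let $A$ be the chamber reached after crossing the early walls. It has the required property by Lemma~\ref{lem:walls}.
\end{proof}

The converse rests on a computation in rank $2$.

\begin{lemma}\label{lem:thickpolygon}
Let $3\leq m<\infty$. Every thick generalized $m$-gon has chambers $F,G,H$ such that
\[|\Conv(F,G)|=2m,\qquad|\Conv(G,H)|=3,\qquad|\Conv(F,G,H)|\geq3(2^m-1).\]
\end{lemma}
\begin{proof}
Choose a cycle $p_0,p_1,\ldots,p_{2m-1}$, and let $G=\{p_0,p_1\}$ and $F=\{p_m,p_{m+1}\}$. Then $\Conv(F,G)$ consists of the $2m$ edges of the cycle. Let $q$ be a neighbor of $p_1$ other than $p_0$ and $p_2$. It is at distance $m-1$ from $p_{m+1}$; let $q^+$ be the next vertex on the shortest path from $q$ to $p_{m+1}$. Note that $q^+\neq p_1$. Let $q'$ be a neighbor of $q$ other than $p_1$ and $q^+$, and put $H=\{q,q'\}$. Since $m\geq3$, the set $\Conv(G,H)$ consists of the three chambers $G$, $\{p_1,q\}$, and $H$.

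Let $K=\Conv(F,G,H)$. By Lemma~\ref{lem:polygon}(1), $K$ contains $\{q,q^+\}$. Call an edge of $K$ \emph{good} if both of its endpoints have degree at least $3$ in $K$. We have just seen that $\{p_1,q\}$ is good.

Suppose $\{p,z\}$ is good, and let $\{p,z'\}$ be another edge of $K$. By Lemma~\ref{lem:polygon}(3), there is a non-backtracking path in $K$ with $m-1$ edges that leaves $p$ along a third edge. Its endpoint is opposite both $z$ and $z'$. By Lemma~\ref{lem:polygon}(2), the vertices $z$ and $z'$ have the same degree in $K$, so $\{p,z'\}$ is good. As $K$ is connected, all of its edges are good.

Consequently, for $1\leq j\leq m$, there are at least $3\cdot2^{j-1}$ non-backtracking paths in $K$ with $j$ edges that start at $p_1$. Each such path is determined by its last edge, because the endpoint of that edge nearer to $p_1$ is at distance $j-1<m$ from $p_1$. Summing over $j$ gives $|K|\geq3(2^m-1)$.
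\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $\Delta$ be right-angled, and fix chambers $F,G,H$. By Lemma~\ref{lem:walls}, a minimal gallery meets only those parts of a wall that contain its endpoints. Hence, any union of parts of a wall is convex. It follows that for every $X\in\Conv(F,G,H)$ and every wall, $X$ lies in the same part as at least one of $F,G,H$.

Given such an $X$, let $A\in\Conv(F,G)$ be the chamber provided by Lemma~\ref{lem:sort}. Let $B\in\Conv(G,H)$ be the chamber provided by the same lemma with $H$ in place of $F$. Consider any wall. If it separates $G$ from $A$, then $X$ lies in the part containing $F$. If it separates $G$ from $B$, then $X$ lies in the part containing $H$. If it does neither, then the previous paragraph forces $X$ to lie in the part containing $G$. Thus, $(A,B)$ determines the part containing $X$ for every wall. Distinct chambers are separated by some wall, so the map $X\mapsto(A,B)$ is injective. This proves \eqref{eq:strong}.

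Now let $\Delta$ be thick and not right-angled. It has a residue that is a thick generalized $m$-gon with $3\leq m<\infty$. Residues are convex, so hulls of chambers in this residue can be computed inside it. Since $3(2^m-1)>6m$, Lemma~\ref{lem:thickpolygon} shows that \eqref{eq:strong} fails.
\end{proof}

\section{The Hull Property in Spherical Buildings}\label{sec:hull}

The weaker inequality \eqref{eq:hull} survives in a few more cases. In types $B_3$ and $H_3$, we name the generators $a,b,c$ so that $m(a,b)\in\{4,5\}$, $m(b,c)=3$, and $m(a,c)=2$.

\begin{theorem}\label{thm:hull}
An irreducible spherical building that is not thin has the hull property if and only if one of the following holds:
\begin{enumerate}
\item it has rank at most $2$;
\item it has type $A_3$;
\item it has type $B_3$, and all of its thick panels have type $a$.
\end{enumerate}
\end{theorem}

By (B3), (B4), and \eqref{eq:size}, a building has the hull property if and only if each of its irreducible factors does. This gives the following classification.

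\begin{corollary}
A thick spherical building has the hull property if and only if each of its irreducible factors has rank at most $2$ or type $A_3$. In particular, $\log|\Conv(\cdot,\cdot)|$ is a metric on the complete flags in an $n$-dimensional vector space if and only if $n\leq4$.
\end{corollary}

Combining Theorem~\ref{thm:hull} with the theorem of Gaetz and Gao for types $A$ and $B$, we see that their result characterizes the thin buildings of these types.

\begin{corollary}
For a building of type $A_n$ or $B_n$ with $n\geq4$, the hull property, the strong hull property, and thinness are equivalent.
\end{corollary}

To find counterexamples, we look for a sweep that reaches the longest element of a parabolic subgroup and in which exactly one toggle does nothing. Such a sweep can be realized using just one thick panel. For a finite $W_J$ and $x\in W_J$, let
\[g(x)=|\{y\in W_J:x\leq y\}|.\]
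The map $y\mapsto yw_J$ reverses the weak order on $W_J$, so $g(x)=h(xw_J)=h(w_Jx^{-1})$.

\begin{lemma}\label{lem:onefold}
Let $W_J$ be finite. Let $v=v_1sv_2$ and $v'=v_1v_2$, where $s\in J$ and $v_1,v_2\in W_J$, and assume that lengths add in both products. If $\Delta$ has a thick panel of type $s$ and $h(v)g(v')<|W_J|$, then $\Delta$ does not have the hull property.
\end{lemma}
\begin{proof}
Put $u=w_J(v')^{-1}$ and $y=uv_1=w_Jv_2^{-1}$. Lengths add in the products $uv_1$ and $yv_2$. Moreover, $ys=w_J(sv_2)^{-1}$ is shorter than $y$.

Choose distinct chambers $P,G',G''$ in a panel of type $s$, and choose $F$ with $\delta(F,P)=ys$. By (B2), $P$ is the chamber of this panel nearest to $F$, and $\delta(F,G')=\delta(F,G'')=y$. By (B1), there is a chamber $G$ with $\delta(F,G)=u$ and $\delta(G,G')=v_1$. Choose $H$ with $\delta(G'',H)=v_2$. Concatenating galleries of reduced type gives $\delta(G,H)=v_1sv_2=v$ and $\delta(F,H)=yv_2=w_J$. By \eqref{eq:size},
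\[|\Conv(F,G)|\cdot|\Conv(G,H)|=g(v')h(v)<|W_J|=|\Conv(F,H)|.\qedhere\]
\end{proof}

The next proposition applies to buildings of any type, spherical or not.

\begin{proposition}\label{prop:fail}
Suppose $\Delta$ has a thick panel of type $s\in J$. Then $\Delta$ does not have the hull property in any of the following cases:
\begin{enumerate}
\item $W_J$ has type $A_4$, $D_4$, $H_3$, or $B_4$;
\item $W_J$ has type $B_3$, and $s\neq a$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:odd}, we may replace $s$ with any generator joined to it by a path of odd-labeled edges in the Coxeter graph. It therefore suffices to verify the hypotheses of Lemma~\ref{lem:onefold} in the cases below. We will use the following consequence of the parabolic decomposition: if $x\in W_I$ with $I\subseteq J$, then $g(x)$ is $[W_J:W_I]$ times the number of $y\in W_I$ with $x\leq y$.

\smallskip\noindent\emph{Type $A_4$.} Take $v=s_1s_2s_3s_4$ and $v'=s_1s_3s_4$. The element $v$ has a unique reduced word, so $h(v)=5$. Exactly two elements of the parabolic subgroup $S_2\times S_3$ lie weakly above $v'$, so $g(v')=10\cdot2=20$. We have $5\cdot20<120$.

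\smallskip\noindent\emph{Type $D_4$.} Let $b$ be the central node, and let $a,c,d$ be the others. Take $v=abcdba$ and $v'=abcba$. The only reduced words for $v$ are $abcdba$ and $abdcba$, so $h(v)=8$. The element $v'$ has length $5$ in the parabolic subgroup $\langle a,b,c\rangle\cong S_4$, so exactly two elements of this subgroup lie weakly above it. Thus, $g(v')=8\cdot2=16$. We have $8\cdot16<192$.

\smallskip\noindent\emph{Types $B_3$ and $H_3$, with $s=b$.} Take $v=cbabc$ and $v'=cabc=a\cdot cbc$. Since $m(a,b)\geq4$, the element $v$ has a unique reduced word, and $h(v)=6$. The elements weakly above $v'$ are the products $az$ in which $b$ and $c$ are left descents of $z$ and $a$ is not. Exactly $|W_J|/6$ elements have both $b$ and $c$ as left descents, and only $w_J$ has all three. Hence, $g(v')=|W_J|/6-1$, and $h(v)g(v')=|W_J|-6$.

\smallskip\noindent\emph{Type $B_4$.} View $W_J$ as the group of signed permutations, generated by the sign change $s_0$ of the first entry and the adjacent transpositions. By the case of $B_3$, we only need to treat $s=s_0$. The length of a signed permutation is its number of inversions plus the sum of the absolute values of its negative entries. Take
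\[v=(-4,-3,-2,-1)\quad\text{and}\quad v'=(-4,-3,2,-1),\]
which have lengths $10$ and $9$. They differ by a reflection that changes one sign. By the strong exchange condition, $v'$ is obtained by deleting one letter from a reduced word for $v$. This letter is conjugate to a sign change, so it is $s_0$.

Identify $w\in W_J$ with the region of the reflection arrangement in $\mathbb R^4$ that contains the point given by $x_{w(j)}=j$, where $x_{-i}=-x_i$. Then $h(w)$ counts the regions that satisfy all root inequalities shared by $e$ and $w$. For $w=v$, these inequalities say that $x_1<x_2<x_3<x_4$, so $h(v)=384/24=16$. For $w=v'w_J=(4,3,-2,1)$, they are equivalent to
\[x_1,x_3,x_4>0,\qquad x_2<x_3,\qquad x_2<x_4,\qquad x_1+x_2>0.\]
There are $4!/3=8$ such regions with $x_2>0$ and $4!/2=12$ with $x_2<0$. Hence, $g(v')=20$, and we have $16\cdot20<384$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
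Suppose first that $\Delta$ is irreducible, spherical, and not thin, and that none of (1)--(3) holds. We check that Proposition~\ref{prop:fail} applies.

In types $A_n$, $D_n$, $E_n$, and $H_n$, every edge of the Coxeter graph has an odd label, so Corollary~\ref{cor:odd} provides thick panels of all types. The graph contains $A_4$, $D_4$, or $H_3$. In type $F_4$, Corollary~\ref{cor:odd} provides a thick panel whose type is one of the two middle nodes, and each of these is the node $b$ of a subgraph of type $B_3$. In type $B_n$ with $n\geq4$, Corollary~\ref{cor:odd} provides a thick panel whose type lies in the subgraph of type $B_4$. In type $B_3$, the failure of (3) gives case (2) of the proposition. So $\Delta$ does not have the hull property.

For the converse, fix chambers $F,G,H$, and put $u=\delta(F,G)$, $v=\delta(G,H)$, and $w=\delta(F,H)$. By \eqref{eq:size}, we must show that $h(w)\leq h(u)h(v)$. We may assume that $p=\ell(u)$ and $q=\ell(v)$ are positive. Rank $1$ is then trivial.

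In rank $2$, we have $\ell(w)\leq p+q$. Also, $h(w)$ is $2\ell(w)$ if $w$ is the longest element and is $\ell(w)+1$ otherwise. In both cases,
\[h(w)\leq2(p+q)\leq(p+1)(q+1)\leq h(u)h(v).\]

Now assume (2) or (3). By exchanging $F$ and $H$, we may assume that $h(v)\leq h(u)$. We are done if $h(v)^2\geq|W|$, so we may also assume that $h(v)\leq4$ in type $A_3$ and $h(v)\leq6$ in type $B_3$. Write $w=uv'$ as in Lemma~\ref{lem:sweep}(1). By \eqref{eq:GG}, it suffices to prove that $h(v')\leq h(v)$. This is clear if no letter is omitted, so suppose $\ell(v')<\ell(v)$.

Elements of lengths $0,1,2,3$ have $h$-values at most $1,2,4,6$, respectively. The last bound holds because an element of length $3$ has at most two left descents and at most two right descents. If $\ell(v)\leq3$, these bounds give $h(v')\leq\ell(v)+1\leq h(v)$. This completes the proof in type $A_3$.

In type $B_3$, it remains to consider $\ell(v)\in\{4,5\}$. If $\ell(v)=4$ and $h(v)=6$, then $h(v')\leq6$, as needed. Otherwise, $h(v)=\ell(v)+1$, so $v$ has a unique reduced word. This word has none of $ac$, $ca$, $bcb$, $cbc$, $abab$, $baba$ as a consecutive subword, so it is $babc$, $cbab$, or $cbabc$. By (3), the omitted letter is $a$. Hence, $v'\in\{c,e\}$, and $h(v')\leq2$.
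\end{proof}

\section{Open Problems}\label{sec:open}

Outside the spherical case, our results on the hull property are incomplete. Theorem~\ref{thm:strong} establishes it for right-angled buildings, and Proposition~\ref{prop:fail} rules it out for every thick building whose Coxeter graph contains $A_4$, $B_3$, $D_4$, or $H_3$. The first cases that remain have rank $3$.

\begin{question}
Does every non-spherical building of rank $3$ have the hull property?
\end{question}

Our converse for the strong hull property uses a thick residue of rank $2$. It therefore says nothing about buildings with only a few thick panels, although Theorem~\ref{thm:hull} handles those that are irreducible and spherical of rank at least $4$.

\begin{question}
Which buildings that are neither thick nor thin have the strong hull property?
\end{question}

Finally, one can ask how badly the triangle inequality can fail for flags. Theorem~\ref{thm:flags} shows that the following bound would be optimal up to the value of the constant.

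\begin{question}
For chambers $F,G,H$ in a building of type $A_n$, let $L=\log|\Conv(F,G)|+\log|\Conv(G,H)|$. Is there a constant $C$, independent of $n$, such that $\log|\Conv(F,H)|\leq CL\log(2+L)$?
\end{question}

\end{document}
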